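# The Chafee–Infante attractor survives multiplicative noise of any intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the random attractor of the Chafee–Infante equation with linear multiplicative Stratonovich noise is topologically conjugate to the deterministic attractor. This holds for every noise intensity and every non-critical value of the bifurcation parameter. The same holds when the cubic term has an arbitrary time-dependent coefficient bounded between positive constants. In both cases all equilibria are hyperbolic (nonuniformly in the stochastic case), every solution converges to one of them, and all heteroclinic connections are transverse.

## 1. Introduction

Fix an integer $N\ge1$ and $N^2<\lambda<(N+1)^2$. On $(0,\pi)$, with Dirichlet conditions and phase space $C_0[0,\pi]$, consider

$$du=(u_{xx}+\lambda u-u^3)\,dt+\sigma u\circ dW_t, \tag{S}$$

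$$u_t=u_{xx}+\lambda u-\beta(t)u^3. \tag{B}$$

Here $W$ is a scalar Brownian motion. For $\sigma=0$ the semiflow $S(t)$ has an $N$-dimensional Morse–Smale attractor $A_0$ with $2N+1$ equilibria [10, 15].

A linear process $U$ has a *dichotomy* of index $k$, exponent $\alpha>0$ and bound $D(\cdot)$ if there are invariant projections $Q(t)$ of rank $k$ such that $U$ is invertible between their ranges and, for $t\ge s$,

$$\|U(t,s)(1-Q(s))\|\le D(s)e^{-\alpha(t-s)},\qquad \|U(s,t)Q(t)\|\le D(t)e^{-\alpha(t-s)}.$$

It is *tempered* if $\log D(t)=o(|t|)$ and *uniform* if $D$ is constant. Our dichotomies are in $L^2$.

Caraballo, Carvalho, Langa and Oliveira-Sousa [5] proved that dichotomies with bound $Ce^{\nu|t|}$, $\nu<\alpha$, persist under perturbations of size $\delta e^{-3\nu|t|}$. They concluded that it was not clear how to apply such results to attractors. Equation (S) is the natural test case. For $\sigma\neq0$ even its linearization at $0$ has no uniform dichotomy, and the perturbation neither decays nor stays bounded.

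### Previous results

* For (S), Caraballo, Langa and Robinson [7] bounded the dimension of the random attractor and established the first pitchfork bifurcation; see also Wang [20]. Liu [17] constructed Morse decompositions of random attractors. The stability theory of [6] requires small bounded random perturbations.
* For (B), with $\beta$ between positive constants, Carvalho, Langa and Robinson [8] constructed $2N+1$ "non-autonomous equilibria". Broche, Carvalho and Valero [4] described the attractor for $1<\lambda<4$. For larger $\lambda$ they obtained connections from $0$ and a gradient structure for the skew-product flow. For $\beta$ close to a constant, the perturbation theory of [3] applies.
* Hyperbolicity and the connections between nonzero equilibria remained open in general; compare the questions in [9]. Banaśkiewicz [2] records in 2026 that the description of the attractor of (B) is unknown. He proves local stability of periodic solutions for particular coefficients with computer assistance.

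### New results

Let $\varphi$ be the random dynamical system generated by (S) over the Wiener shift $\theta_t$, and let $A_\sigma(\omega)$ be its attractor.

**Theorem 1.**

(i) *For every $\sigma\in\mathbb R$ there are homeomorphisms $H(\omega):A_0\to A_\sigma(\omega)$, measurable in $\omega$ and defined on a shift-invariant set of full measure, such that*
$$\varphi(t,\omega)\circ H(\omega)=H(\theta_t\omega)\circ S(t),\qquad t\ge0 .$$
*Equation (S) has exactly $2N+1$ stationary solutions. Their linearizations have tempered dichotomies with the deterministic indices. Every solution converges exponentially to one of them.*

(ii) *For every measurable $\beta$ between positive constants, there are homeomorphisms $H_t$ from $A_0$ onto the sections of the pullback attractor of (B) that carry solutions to solutions. The families $H_t$ and $H_t^{-1}$ are uniformly equicontinuous. The images of the $2N+1$ equilibria have uniform dichotomies, and every solution converges exponentially to one of them.*

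Both parts follow from a pathwise theorem for

$$u_t=u_{xx}+p(t)f(u),\qquad u(t,0)=u(t,\pi)=0. \tag{1}$$

We assume that $f(u)=ug(u)$, where $g\in C^2$ is even, $g(0)=1$, $g(1)=0$, and $g'<0$ on $(0,\infty)$. A function $q$ *has mean* $m$ if $t^{-1}\int_0^tq\to m$ as $t\to\pm\infty$. Our hypothesis is:

**(P)** The function $p\ge0$ is locally bounded and has mean $\lambda$. There is a function $p^*(t)\ge\|p\|_{L^\infty(t-1,t+1)}$ whose square has a finite mean.

Let $\mathcal P_M$ be the set of $p$ with $0\le p\le M$ and $|\int_s^t(p-\lambda)|\le M$ for all $s,t$. It is weak-$*$ compact, and its elements satisfy (P).

Let $\mathcal A=\mathcal A(p)$ be the set of bounded entire solutions of (1), with the topology of $C_{\rm loc}(\mathbb R;C^1)$. By comparison they satisfy $|u|\le1$, so $\mathcal A$ is compact.

We use the following model flow on the closed unit ball $\mathbb B^N$. An *address* is either a vector $y\in\mathbb R^N$ or a sequence $(y_1,\dots,y_m)$ with $m\le N$, $y_m=\pm\infty$ and all earlier entries finite. Addresses correspond bijectively to points of $\mathbb B^N$ by

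$$x_i=\sin\vartheta_i\prod_{l<i}\cos\vartheta_l,\qquad \vartheta_i=\arctan y_i,$$

with $x_i=0$ after an infinite entry. The model flow $\Phi_t$ is $y\mapsto e^ty$.

**Theorem 2.** *Assume (P).*

(a) *There are solutions $0,\pm\xi_1,\dots,\pm\xi_N\in\mathcal A$, called equilibria, such that $\xi_j(t,x)$ has the sign of $\sin jx$. Their linearizations have tempered dichotomies, of index $j-1$ at $\pm\xi_j$ and $N$ at $0$.*

(b) *Every solution converges exponentially in $C^1$ to an equilibrium as $t\to+\infty$. Every $u\in\mathcal A$ also does so as $t\to-\infty$.*

(c) *There are homeomorphisms $h_p:\mathcal A(p)\to\mathbb B^N$ with*
$$h_{p(\cdot+t)}\big(u(\cdot+t)\big)=\Phi_t\,h_p(u).$$
*If the first nonzero entry in the address of $h_p(u)$ is $y_i$, the forward limit of $u$ is $(\operatorname{sign}y_i)\xi_i$. If $y_j=\pm\infty$, the backward limit is $\pm\xi_j$. If all entries are finite, the backward limit is $0$. Thus one equilibrium connects to another exactly when its index is larger.*

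(d) *Every connection is transverse: the forward-bounded and the backward-bounded solutions of its linearization together span $L^2$.*

(e) *For $p\in\mathcal P_M$ the dichotomies are uniform, and $(p,u)\mapsto(p,h_p(u))$ is a homeomorphism onto $\mathcal P_M\times\mathbb B^N$.*

The linear part of the proof concerns

$$w_t=w_{xx}+c(t,x)w. \tag{2}$$

For this class it removes both the decay assumption and the condition $\nu<\alpha$ from the robustness theorem of [5]. For recent work on general processes, see [14].

**Theorem 3.** *Let $|c|\le p_1(t)$ and $|b|\le p_2(t)$, where $p_1,p_2$ are locally bounded with finite means and $p_2$ has mean $\delta$. Suppose the Dirichlet problem (2) has a dichotomy of index $k$, exponent $\alpha$ and arbitrary bound $D$. If $0<\alpha'<\alpha-(2k+1)\delta$, then the problem with potential $c+b$ has a dichotomy of index $k$, exponent $\alpha'$ and bound $D(t)e^{o(|t|)}$.*

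The main geometric observation is that the attractor is a tower of invariant fibrations by intervals (Section 6). This allows us to build the conjugacy one coordinate at a time, without any smallness assumption.

## 2. Conventions

We write $\|\cdot\|$ for the $L^2$ norm. Dirichlet solutions are identified with their odd extensions to $\mathbb T=\mathbb R/2\pi\mathbb Z$.

A measurable potential is *admissible* if $|c(t,x)|\le Lp(t)$ for some constant $L$. Potentials given on a half-line are extended by zero. Solutions of (1) are bounded in forward time. The difference of two bounded solutions $u,v$ solves (2) with the admissible potential $p\,f[u,v]$, where $f[u,v]$ is the divided difference.

The symbol $\mathcal R(t)$ denotes a nonnegative, locally bounded function that is $o(|t|)$. In estimates involving two times $s\le t$, the symbol $\mathcal R$ means $\mathcal R(s)+\mathcal R(t)$. The letter $\gamma$ denotes a positive constant.

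Both may change from line to line. They depend on $p,p^*,f,L$ and the index under consideration, but not otherwise on the potential or the solution. **For $p\in\mathcal P_M$, every $\mathcal R$ and $\gamma$ below can be taken to be a constant independent of $p$.** Terms written $o(t)$ may depend on the solution. We use repeatedly that

$$\int_s^tp=\lambda(t-s)+O(\mathcal R),\qquad \int_s^tp^2\le C(t-s)+\mathcal R,\qquad p(t)\le\mathcal R(t)\ \text{a.e.}, \tag{3}$$

and that $\sup_s(\mathcal R(s)-\gamma|t-s|)$ is again of the form $\mathcal R(t)$. Parabolic smoothing for (2) gives $\|w(t)\|_{C^1}\le e^{\mathcal R(t)}\|w(t-1)\|$.

Let $n(w)$ be one plus the number of sign changes of $w$ in $(0,\pi)$, and put $n(0)=0$. This function is lower semicontinuous. We use the zero number theorem [1, 19]:

> For a nontrivial solution of (2) on $\mathbb T$ with locally bounded potential, the number of zeros is finite after the initial time, is nonincreasing, and drops strictly across any time at which there is a multiple zero. For Dirichlet solutions the same holds for $n(w(t))$, with multiple zeros at the endpoints included.

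In particular, backward uniqueness holds. Put $n^\pm(w)=\lim_{t\to\pm\infty}n(w(t))$.

## 3. Floquet theory for unbounded potentials

For bounded potentials, Floquet bundles were constructed by Chow, Lu and Mallet-Paret [13]. We need tempered estimates for unbounded potentials. We obtain them from positivity of exterior powers, an idea going back to Gantmacher and Krein; compare [18]. This section uses only that $p$ is locally bounded with a finite mean $\lambda\geq 0$.

### Exterior powers

Consider (2) either on $(0,\pi)$ with any $k\ge1$, or on $\mathbb T=[0,2\pi)$ with $k$ odd. Let $U=U_c$ be its process. Identify $\wedge^kL^2$ with $L^2(\mathcal C_k)$, where $\mathcal C_k=\{x_1<\dots<x_k\}$, through $v_1\wedge\dots\wedge v_k=\det(v_i(x_l))$.

Then $\wedge^kU$ solves the heat equation with potential $\sum_ic(t,x_i)$. Let $K_c(t,s;x,y)$ be its kernel. By the Karlin–McGregor theorem [16], $K_0\ge0$; on the circle this uses that $k$ is odd. The Duhamel series, after adding a constant to the potential, shows that $K_c$ is nonnegative and increasing in $c$. Hence

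$$0\le K_{c'}\le \exp\Big(k\int_s^t\|c-c'\|_\infty\Big)K_c. \tag{4}$$

Let $\Delta_k$ be the wedge of the first $k$ normalized eigenfunctions of $-\partial_x^2$, and let $\Lambda_k$ be the sum of their eigenvalues. The function $\Delta_k$ is a Vandermonde-type product, and we choose its sign so that it is positive on $\mathcal C_k$.

The quotient of any other wedge of Fourier modes by $\Delta_k$ is bounded by a polynomial in the frequencies, by Weyl's character and dimension formulas for $Sp(k)$ and $U(k)$. The eigenfunction expansion of $K_0$ and (4) therefore give $T_0\ge1$ such that, for $t-s\ge T_0$,

$$A^{-1}\le\frac{K_c(t,s;x,y)}{e^{-\Lambda_k(t-s)}\Delta_k(x)\Delta_k(y)}\le A,\qquad A=2\exp\Big(kL\int_s^tp\Big). \tag{5}$$

**Lemma 4.** *The process $\wedge^kU$ and its adjoint have positive entire solutions $\Psi_k,\Psi_k^*$ with $\langle\Psi_k,\Psi^*_k\rangle=1$ and*

$$\left|\frac{K_c(t,s;x,y)}{\Psi_k(t,x)\Psi_k^*(s,y)}-1\right|\le e^{-\gamma(t-s)+\mathcal R}\qquad(t-s\ge T_0), \tag{6}$$

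$$\Psi_k/\|\Psi_k\|=e^{O(\mathcal R)}\Delta_k,\qquad \Psi^*_k/\|\Psi^*_k\|=e^{O(\mathcal R)}\Delta_k . \tag{7}$$

*Proof.* Use Hilbert's projective metric on positive functions. Positive operators do not expand it. By Birkhoff's contraction theorem, a kernel satisfying (5) has image of diameter at most $4\log A$ and contracts by the factor $\tanh(\log A)$.

Cut $[s,t]$ into blocks of length $T_0$. At least $(t-s)/(2T_0)-\mathcal R$ blocks satisfy $\int p\le2(\lambda+1)T_0$, and each of these contracts by a fixed factor. So the image of the positive cone, including the functions $K_c(t,s;\cdot,y)$, has diameter
$$d\le\min\{\mathcal R(s),e^{-\gamma(t-s)+\mathcal R}\}.$$

Consequently $\wedge^kU(t,s)\Delta_k$ converges projectively as $s\to-\infty$. This defines $\Psi_k$, and $\Psi_k^*$ is obtained in the same way. Estimate (7) follows from (5) on one block.

The quotient in (6) has average $1$ in $x$ against the probability density $\Psi_k(t)\Psi_k^*(t)$. It therefore lies in $[e^{-d},e^d]$. Since $e^d-1\le de^d$, we obtain (6). ∎

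By (6) and (7),

$$\|\wedge^kU(t,s)\|=e^{O(\mathcal R)}\,\|\Psi_k(t)\|/\|\Psi_k(s)\|. \tag{8}$$

On $\Psi_k^*(s)^\perp$ the norm is at most $e^{-\gamma(t-s)+\mathcal R}$ times this quantity. For $t-s<T_0$ both statements follow from (4) and (7).

As a limit of decomposable vectors, $\Psi_k(t)$ represents a $k$-dimensional space $E_k(t)$. This space is the limit, as $s\to-\infty$, of the images under $U(t,s)$ of the span of the first $k$ eigenfunctions. Define $E_k^*$ similarly and put $F_k=(E_k^*)^\perp$.

By (7), the unit vectors along $\Psi_k$ and $\Psi_k^*$ have inner product at least $e^{-\mathcal R}$. This inner product is the product of the cosines of the principal angles between $E_k$ and $E_k^*$. Thus $L^2=E_k\oplus F_k$ is an invariant splitting whose projections have norm at most $e^{\mathcal R}$.

For unit vectors $v\in E_k(s)$ and $w\in F_k(s)$ we have

$$\|U(t,s)w\|\le e^{-\gamma(t-s)+\mathcal R}\|U(t,s)v\|. \tag{9}$$

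To see this, complete $v$ to an orthonormal basis $v,v_2,\dots,v_k$ of $E_k(s)$ and put $V=Uv_2\wedge\dots\wedge Uv_k$. Since $w\wedge v_2\wedge\dots\wedge v_k\perp\Psi_k^*(s)$,
$$e^{-\mathcal R}\|Uw\|\|V\|\le\|Uw\wedge V\|\le e^{-\gamma(t-s)+\mathcal R}\|Uv\wedge V\|\le e^{-\gamma(t-s)+\mathcal R}\|Uv\|\|V\|.$$

**Lemma 5.** *A nontrivial solution of (2) that grows at most exponentially as $t\to-\infty$ lies in some $E_k$. It then has at most $k-1$ zeros in $(0,\pi)$, respectively in $\mathbb T$.*

*Proof.* Apply (9) to the least expanded $v$ and use (4). This gives
$$\|U|_{F_k}\|\le e^{\mathcal R}\|\wedge^kU\|^{1/k}\le e^{(L\lambda-\Lambda_k/k)(t-s)+\mathcal R}.$$
Since $\Lambda_k/k\to\infty$, letting $s\to-\infty$ shows that the $F_k$-component vanishes for large $k$. The bound on zeros holds because $\Psi_k$ does not vanish on $\mathcal C_k$. ∎

### Dirichlet Floquet solutions

In the Dirichlet case put $E_0=0$ and $F_0=L^2$. By construction the spaces $E_k$ increase and the spaces $F_k$ decrease. Let $\phi_k=\phi_k^c$ be an entire solution spanning $E_k\cap F_{k-1}$. Let $\psi_k\in E_k^*$ be the adjoint solutions with $\langle\phi_i,\psi_k\rangle=\delta_{ik}$. Put
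$$\ell_k=\ell_k^c(s,t)=\log\big(\|\phi_k(t)\|/\|\phi_k(s)\|\big).$$

We need two classical facts about continuous functions on $(0,\pi)$.

* **(C1)** If $v_1\wedge\dots\wedge v_m$ has no zero on $\mathcal C_m$, then $n\le m$ on the span of the $v_i$.
* **(C2)** If $v_1\wedge\dots\wedge v_l$ has no zero on $\mathcal C_l$ for each $l\le m$, and $w\ne0$ is orthogonal to all the $v_i$, then $n(w)>m$.

The first is immediate. For the second, suppose that $w$ changes sign only at $x_1,\dots,x_{l-1}$, with $l\le m$. The function $(v_1\wedge\dots\wedge v_l)(x_1,\dots,x_{l-1},\cdot)$ changes sign exactly there, so it is not orthogonal to $w$.

Let $P_k$ denote the vector of the first $k$ sine coefficients. A special case of (C2) is Sturm's theorem:

$$w\neq0,\quad P_kw=0\quad\Longrightarrow\quad n(w)>k. \tag{10}$$

**Proposition 6.** *For admissible potentials and $s\le t$ the following hold.*

(a) *We have $\ell_{k+1}\le\ell_k-\gamma(t-s)+\mathcal R$, and*
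$$\|U|_{F_k}\|\le e^{\ell_{k+1}+\mathcal R},\qquad \|(U|_{E_k})^{-1}\|\le e^{-\ell_k+\mathcal R}.$$

(b) *The $k$-th singular value of $U(t,s)$ is $e^{\ell_k+O(\mathcal R)}$, and*
$$|\ell_k^c-\ell_k^{c'}|\le(2k-1)\int_s^t\|c-c'\|_\infty+\mathcal R .$$

(c) *We have $\|\phi_k(t)\|_\infty\le e^{\mathcal R(t)}|\partial_x\phi_k(t,0)|$.*

(d) *Let $w\ne0$ be a solution near $+\infty$, or a solution of at most exponential growth near $-\infty$. Then $m=n^\pm(w)$ is finite and, at that end,*
$$\log\|w(t)\|=\log\|\phi_m(t)\|+o(t).$$
*If this applies at both ends with the same $m$, then $w$ is a multiple of $\phi_m$.*

*Proof.* (a) This follows from (9) and the bounds on the projections.

(b) Those bounds also give $\|\phi_1\wedge\dots\wedge\phi_k\|=e^{O(\mathcal R)}\prod_i\|\phi_i\|$. By (8),
$$\ell_1+\dots+\ell_k=\log\|\wedge^kU\|+O(\mathcal R).$$
Subtract the same identity for $k-1$ and use (4).

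(c) Expanding the determinant shows that $\phi_k(t,x)$ is proportional to
$$\int_{\mathcal C_{k-1}}\Psi_k(t;x,y)\Psi^*_{k-1}(t;y)\,dy,$$
where $\Psi_k$ is extended antisymmetrically. Normalize both factors in $L^2$. By (7) the integral is bounded by $e^{\mathcal R}$.

Now divide by $x$ and let $x\downarrow0$. The function $\Delta_k(x,y)/x$ is bounded and has a positive limit for each $y\in\mathcal C_{k-1}$. So the derivative at $0$ is at least $e^{-\mathcal R}$.

(d) Consider $+\infty$. By (C2) and the finiteness of $n$, there is an $m$ with $w\in F_{m-1}\setminus F_m$, and $n(w)\ge m$. The wedge $\phi_1\wedge\dots\wedge\phi_{m-1}\wedge w$ is not orthogonal to $\Psi_m^*$. By (6) it has no zero for large $t$. So $n^+(w)=m$ by (C1).

Consider $-\infty$. By Lemma 5 we may write $w=\phi_m+\sum_{i<m}a_i\phi_i$ after scaling, and $n(w)\le m$. The function $w$ is orthogonal to $v_i=\psi_i-a_i\psi_m$ for $i<m$. For $l<m$, the wedge $v_1\wedge\dots\wedge v_l$ is not orthogonal to $\Psi_l$. By (6) it has no zero at very negative times. So $n^-(w)=m$ by (C2).

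In both cases (9) shows that the $\phi_m$-component dominates. The last assertion follows because $w\in E_m\cap F_{m-1}$. ∎

**Proof of Theorem 3.** Take $p=p_1+p_2$. By the min–max principle, the dichotomy bounds the $(k+1)$-st singular value of $U_c(t,s)$ above by $D(s)e^{-\alpha(t-s)}$. If $k\geq1$, it bounds the $k$-th below by $D(t)^{-1}e^{\alpha(t-s)}$.

Proposition 6(b) transfers these bounds to $\ell_{k+1}^{c+b}$ and $\ell_k^{c+b}$, with a loss of at most $(2k+1)\delta(t-s)+\mathcal R$. Apply Proposition 6(a). Lowering the exponent to $\alpha'$ absorbs the error at the terminal time. ∎

## 4. The equilibria are hyperbolic

### Construction

Call a function *$j$-odd* or *$j$-even* if it is odd, respectively even, about every multiple of $\pi/j$. Put $J=(0,\pi/j)$. Choose $C_0\ge1$ with $g(u)\ge1-C_0u^2$ on $[0,1]$, and define $a>0$ by
$$a(t)^{-2}=C_0\Big(1+2N^2\int_{-\infty}^te^{-2\int_s^t(p-N^2)}ds\Big).$$
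Then $a'=(p-N^2)a-C_0pa^3$ and $e^{-\mathcal R}\le a\le1$.

Fix $\delta\in(0,1)$ such that $n(\sin ix+\eta\sin jx)=i$ whenever $i<j\le N$ and $|\eta|\le\delta$. For $j\le N$, the function $\delta^ja(t)\sin jx$ is a subsolution of (1) on $J$.

Start a solution from this function at time $s$. As $s\to-\infty$, these solutions increase on $J$ and converge to a $j$-odd solution $\xi_j\in\mathcal A$. It satisfies

$$e^{-\mathcal R}\sin jx\le\xi_j\le1\ \text{ on }J,\qquad \xi_j(t,x+\pi/j)=-\xi_j(t,x). \tag{11}$$

For $i<j$ and all $t$,

$$n\big(\xi_i(t)\pm\xi_j(t)\big)=i. \tag{12}$$

The upper bound holds for the approximating solutions by the choice of $\delta$, and it passes to the limit. The lower bound is (10).

Put $\operatorname{ord}(\pm\xi_j)=j$ and $\operatorname{ord}(0)=N+1$.

### A strict comparison

Let $c$ be $j$-even and admissible, for any $j\ge1$. Let $U_c^J$ be its Dirichlet process on $J$, to which Section 3 also applies. The $j$-odd extension of its positive entire solution is a multiple of $\phi_j^c$, by Proposition 6(d). Hence

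$$\ell_j^c=\log\|U_c^J(t,s)\|+O(\mathcal R). \tag{13}$$

Given $B\ge1$, put $\kappa(z)=z\min_{0\le u\le B}(-g[u,z])$. This function is continuous, and it is positive on $(0,1]$. Since $f[u,z]=g(u)+z\,g[u,z]$,

$$f[u,z]\le g(u)-\kappa(z)\qquad(0\le u\le B,\ 0\le z\le1). \tag{14}$$

**Lemma 7.** *Let $j\le N$. Let $c,c'$ be $j$-even and admissible, with $c'\le c-p\,\kappa(|\xi_j|)$. Then $\ell_j^{c'}\le\ell_j^c-\gamma(t-s)+\mathcal R$.*

*Proof.* Put $m(t)=\|\xi_j(t)\|_\infty$ and $Y(t)=\int_J\xi_j\sin jx\,dx$. Then $Y'\ge(p-j^2-C_0pm)Y$ and $|\log Y|\le\mathcal R$. Therefore
$$\int_s^tpm\ge4\gamma_0(t-s)-\mathcal R,\qquad 4\gamma_0=(\lambda-j^2)/C_0 .$$

For integers $i$ put $I_i=[i,i+1]$ and $\hat I_i=[i-T_0,i+1+T_0]$. Consider those $i$ with $\hat I_i\subset[s,t]$. Call $i$ *good* if
$$\int_{\hat I_i}p\le M_1\quad\text{and}\quad\int_{I_i}pm\ge\gamma_0.$$

Intervals violating the first condition contribute at most $M_1^{-1}\sum_i(\int_{\hat I_i}p)^2$ to $\int pm$. For a large fixed $M_1$ this is at most $\gamma_0(t-s)+\mathcal R$, by (3). Intervals violating the second condition contribute at most $\gamma_0(t-s)$. Each good interval contributes at most $M_1$. So we can choose at least $\gamma(t-s)-\mathcal R$ good indices with disjoint $\hat I_i$.

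For good $i$ and $\tau\in I_i$, estimate (5) on $J$ gives $\xi_j(\tau,x)\ge\delta_1m(\tau)\sin jx$. Moreover, the integral of $p$ over $\{\tau\in I_i:m(\tau)\ge\gamma_0/(2M_1)\}$ is at least $\gamma_0/2$. Hence
$$\int_{I_i}\int_Jp\,\kappa(\xi_j)\sin^2jx\,dx\,d\tau\ge\delta_2 ,$$
where $\delta_1,\delta_2>0$ are independent of $i$.

Write $\hat I_i=[s',t']$. Duhamel's formula gives the following inequality of kernels:
$$U^J_c(t',s')-U^J_{c'}(t',s')\ge\int_{I_i}U^J_c(t',\tau)\,p\,\kappa(\xi_j)\,U^J_{c'}(\tau,s')\,d\tau .$$
By (5), the right side is at least $\delta_3U_c^J(t',s')$ for a fixed $\delta_3\in(0,1)$. Thus $U_{c'}^J\le(1-\delta_3)U_c^J$ across each chosen interval, while $U^J_{c'}\le U_c^J$ elsewhere. Multiply these inequalities and use (13). ∎

### Proof of Theorem 2(a)

Let $\xi$ be an equilibrium of order $j$, and put $c=pf'(\xi)$. By Proposition 6(a), it suffices to prove

$$\ell_j^c\le-\gamma(t-s)+\mathcal R,\qquad \ell^c_{j-1}\ge\gamma(t-s)-\mathcal R, \tag{15}$$

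the second inequality being required only for $j\ge2$. For $\xi=0$ this is clear, since $\ell_k^c=\int_s^t(p-k^2)$.

Let $\xi=\pm\xi_j$. It is the $j$-th Floquet solution for the potential $pg(\xi)$, so $\ell_j^{pg(\xi)}=O(\mathcal R)$ by (11). Lemma 7 and (14) give the first inequality.

For the second, work on $\mathbb T$ with $k=2j-1$. The function $\xi_x$ solves (2), and $\|\xi_x\|=e^{O(\mathcal R)}$. Translation by $\pi/j$ preserves $c$, so it preserves the splitting $E_k^{\mathbb T}\oplus F_k^{\mathbb T}$.

By (11), the $E_k^{\mathbb T}$-component of $\xi_x$ changes sign under this translation. It therefore has at least $2j$ zeros, and must vanish. So $\xi_x\in F_k^{\mathbb T}$.

On the other hand, $\sin x,\dots,\sin(j-1)x$ are among the first $k$ eigenfunctions on $\mathbb T$. The construction of the bundles therefore gives $\phi_{j-1}\in E_k^{\mathbb T}$. Apply (9) to $\phi_{j-1}$ and $\xi_x$. ∎

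## 5. Every solution converges

Fix an end, $+\infty$ or $-\infty$, and consider solutions bounded near it. A sequence $t_i$ tending to that end is *regular* if $p^*(t_i)$ is bounded. A bounded function $w$ is *negligible* if $\|w(t_i)\|_\infty\to0$ along every regular sequence.

For negligible $w$ we have $\int_0^tp\|w\|_\infty=o(t)$. Indeed, the times with $p^*\le M$ contribute $o(t)$, and the others contribute $O(|t|/M)$ by (P).

Call two admissible potentials *close* if $\int_0^t\|c-c'\|_\infty=o(t)$. By Proposition 6(b), close potentials have the same $\log\|\phi_k(t)\|$ up to $o(t)$.

We write $u\to\xi$ for exponential convergence in $C^1$. We write $\phi_m^\xi$ for the Floquet solutions of the potential $pf'(\xi)$.

**Lemma 8.** *Let $\xi$ be an equilibrium. Let $u\neq v$ be solutions with $u-\xi$ and $v-\xi$ negligible, and put $m=n^\pm(u-v)$. Then*
$$\log\|u-v\|=\log\|\phi_m^\xi\|+o(t).$$
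*We have $m\ge\operatorname{ord}\xi$ at $+\infty$ and $m<\operatorname{ord}\xi$ at $-\infty$. Moreover $u\to\xi$.*

*Proof.* The potentials $pf[u,v]$ and $pf'(\xi)$ are close, so the formula follows from Proposition 6(d). By (15) and Proposition 6(a), boundedness of $u-v$ forces the stated range of $m$, and the decay is then exponential. For the last assertion, apply this to the pair $u,\xi$ if $u\ne\xi$. ∎

**Proof of Theorem 2(b).** By Lemma 8 it suffices to find an equilibrium $\xi$ with $u-\xi$ negligible. Assume that $u$ itself is not negligible. Steps 1 and 2 adapt the reflection argument of Chen and Matano [12].

*Step 1: signs stabilize.* Fix $x_0\in\mathbb T$. Since $f$ is odd,
$$w(t,x)=u(t,x_0+x)+u(t,x_0-x)$$
is a difference of two solutions on $\mathbb T$. Either it vanishes identically, or its number of zeros is eventually constant. At $-\infty$ this uses Lemma 5.

In the second case all zeros are eventually simple. Since $w_x(t,0)=0$, it follows that $u(t,x_0)\ne0$ eventually. In either case $\operatorname{sign}u(t,x_0)$ is eventually a constant $\varsigma(x_0)$.

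*Step 2: limits are symmetric.* Every regular sequence has a subsequence along which $u(t_i+\cdot)$ converges in $C_{\rm loc}((-1,1);C^1)$. The limit $\bar u$ solves (1) with a bounded coefficient, namely a weak-$*$ limit of $p(t_i+\cdot)$. By assumption, some such limit is nonzero.

Given a nonzero limit, choose $t_*$ such that all zeros of $\bar u(t_*)$ are simple. Let $Z\subset\mathbb T$ be this finite zero set. Off $Z$ we have $\varsigma=\operatorname{sign}\bar u(t_*)$. Also $\varsigma\,\bar u(t)\ge0$ for every $t$. Hence $\bar u(t)$ vanishes on $Z$ for every $t$.

For $x_0\in Z$, the function $\bar u(t,x_0+x)+\bar u(t,x_0-x)$ has a multiple zero at all times, so it vanishes identically. Thus $Z$ is invariant under reflection in each of its points. Since it contains $0$ and $\pi$, we get $Z=(\pi/j)\mathbb Z$ for some $j$. Moreover $\bar u$ is $j$-odd and $n^\pm(u)=j$.

Replacing $u$ by $-u$ if necessary, assume that $\varsigma>0$ on $J$. Every limit is then $j$-odd and nonnegative on $J$. Let $\tilde u$ be the $j$-odd function equal to $|u|$ on $J$. Then $u-\tilde u$ is negligible. Putting $c=pg(\tilde u)$, we obtain

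$$\log\|u(t)\|=\log\|\phi_j^c(t)\|+o(t). \tag{16}$$

*Step 3: identification of the limit.* Since $c\le p$, formula (13) gives $\ell_j^c\le(\lambda-j^2)(t-s)+\mathcal R$. If $j>N$, then (16) makes $u$ exponentially small when the end is $+\infty$, and unbounded when it is $-\infty$. Both are excluded, so $j\le N$.

Put $w=u-\xi_j$. If $n^\pm(w)<j$, every limit of $w$ along a regular sequence is $j$-odd with $n<j$. Such a limit is zero, so $w$ is negligible and we are done.

Suppose that $n^\pm(w)\ge j$. The potential of $w$ is close to $c'=pf[\tilde u,\xi_j]$. By (14), Lemma 7 applies to $c$ and $c'$. Together with Proposition 6 and (16), it gives
$$\log\|w(t)\|\le\log\|u(t)\|-\gamma t+o(t)\quad\text{at }+\infty,$$
$$\log\|u(t)\|\le\log\|w(t)\|-\gamma|t|+o(t)\quad\text{at }-\infty.$$
In the first case $w$ is negligible. The second contradicts our assumption on $u$. ∎

**Lemma 9.** *Suppose $u\to\xi$ and $v\to\xi'\ne\xi$ at the same end. Then*
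$$n^\pm(u-v)=\min(\operatorname{ord}\xi,\operatorname{ord}\xi').$$

*Proof.* Let $i$ be this minimum and put $w_0=\xi-\xi'$. By (11) and (12), $n(w_0)\equiv i$. The $i$-th sine coefficient of $w_0$ has modulus at least $e^{-\mathcal R}$. Hence $\log\|w_0\|$ and $\log\|u-v\|$ are both $o(t)$.

The potentials of $w_0$ and $u-v$ are close. By Proposition 6(a) and (d), different limiting nodal numbers would force exponentially different sizes. ∎

## 6. The attractor is a tower of intervals

Let $\Sigma_j^\pm$ be the set of $u\in\mathcal A$ with backward limit $\pm\xi_j$. For $0\le k\le N$ put
$$\mathcal A_k=\{u\in\mathcal A:n^-(u)\le k\},\qquad \mathcal S_k=\bigcup_{j\le k}(\Sigma_j^+\cup\Sigma_j^-),\qquad \mathcal U_k=\mathcal A_k\setminus\mathcal S_k .$$
Each $\mathcal A_k$ is compact, and $\mathcal A_0=\{0\}$. By Lemmas 8 and 9, $\mathcal A_N=\mathcal A$, $\mathcal S_k\subset\mathcal A_k$, and the elements of $\mathcal U_k$ have backward limit $0$. The same lemmas give three facts.

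* **(A1)** If $u\in\mathcal A$ and $v\in\mathcal S_k$, then $n^-(u-v)\le k$.
* **(A2)** If $u,v\in\mathcal A_k$, then $n^-(u-v)\le k$.
* **(A3)** If $u\in\mathcal A_k\setminus\mathcal S_{k-1}$ and $v\in\Sigma_k^\pm$, then $n^-(u-v)<k$ exactly when $u\in\Sigma_k^\pm$.

For (A2), only the case $u,v\in\mathcal U_k$ needs comment. There $\log\|u-v\|\le(\lambda-k^2)t+o(t)$ as $t\to-\infty$, and Lemma 8 applies.

By (A2) and (10), the map $u\mapsto P_ku(t)$ embeds $\mathcal A_k$ in $\mathbb R^k$ for every $t$. This use of Sturm's theorem is familiar from the autonomous case [11]. By (A3), each $\Sigma_k^\pm$ is relatively closed in $\mathcal A_k\setminus\mathcal S_{k-1}$.

**Lemma 10.** *For $1\le k\le N$ there is $\varrho_k(t_0)=e^{-\mathcal R(t_0)}$ with the following properties. The set*
$$\mathcal D_k(t_0)=\{u\in\mathcal A_k:|P_ku(t_0)|<\varrho_k(t_0)\}$$
*projects onto the whole open ball of radius $\varrho_k(t_0)$. Its elements decay exponentially as $t\to-\infty$, uniformly on $\mathcal D_k(t_0)$. The set $\mathcal U_k$ is the union of these discs. Hence it is a connected $k$-manifold and is open in $\mathcal A_k$.*

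*Proof.* Choose $k^2<\mu<\min\{\lambda,(k+1)^2\}$. For $t\le t_0$ write $u=\chi z$, where $\chi(t)=\exp\int_{t_0}^t(p-\mu)$. Then
$$z_t=(\partial_x^2+\mu)z+p\,(g(\chi z)-1)z.$$
The linear part is autonomous and hyperbolic on $C_0[0,\pi]$. Its unstable space is spanned by the first $k$ modes.

By (3), $(1+p)\chi\le e^{\mathcal R(t_0)}$ on $(-\infty,t_0]$. So the nonlinearity has any prescribed small Lipschitz constant on a ball of radius $e^{-\mathcal R(t_0)}$. For each $|\eta|<\varrho_k(t_0)$, the Lyapunov–Perron contraction gives a solution on $(-\infty,t_0]$ with $P_kz(t_0)=\eta$ and $\|z\|_\infty\le C|\eta|$.

Extend $u=\chi z$ forward in time. It belongs to $\mathcal A$ and satisfies $\|u(t)\|_\infty\le C\chi(t)$ for $t\le t_0$. Lemma 8 gives $n^-(u)^2\le\mu$, so $u\in\mathcal U_k$. By injectivity of $P_k$, these solutions exhaust $\mathcal D_k(t_0)$.

Finally, each $u\in\mathcal U_k$ decays exponentially at $-\infty$. It therefore lies in $\mathcal D_k(t_0)$ for all sufficiently negative $t_0$. ∎

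For $u,v\in\mathcal A$, write $u\sim_kv$ if $u=v$ or $n^+(u-v)>k$.

**Lemma 11.** *The relation $\sim_k$ is a closed equivalence relation.*

*Proof.* If $u\not\sim_kv$, then at some time $u-v$ has only simple zeros and $n\le k$. This is an open condition, so the relation is closed.

For transitivity we show that distinct $u,v,w$ satisfy
$$n^+(u-w)\ge\min\{n^+(u-v),n^+(v-w)\}.$$
If all three have the same forward limit, this follows from Lemma 8, Proposition 6(a) and the triangle inequality.

If $u,w\to\xi$ and $v$ has a different limit, then $n^+(u-w)\ge\operatorname{ord}\xi\ge n^+(u-v)$.

If $u$ and $w$ have different limits, we may assume that the limit $\xi$ of $u$ has the smaller or equal order. Then $n^+(u-w)=\operatorname{ord}\xi$. If $v\to\xi$, then $n^+(v-w)=\operatorname{ord}\xi$. Otherwise $n^+(u-v)\le\operatorname{ord}\xi$. ∎

Write $[u]_t=u_x(t,0)$.

**Proposition 12.** *Let $1\le k\le N$.*

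(a) *Each $u\in\mathcal A_k$ is $\sim_{k-1}$-equivalent to a unique $\Pi_ku\in\mathcal A_{k-1}$. The map $\Pi_k$ is continuous. Its fibre over $v\in\mathcal S_{k-1}$ is $\{v\}$.*

(b) *For $v\in\mathcal U_{k-1}$, the map $u\mapsto[u]_t$ is a homeomorphism from $\Pi_k^{-1}(v)$ onto a compact interval. The resulting order is independent of $t$. The interior points, which include $v$, lie in $\mathcal U_k$. The upper and lower endpoints $b^\pm(v)$ lie in $\Sigma_k^\pm$ and depend continuously on $v$.*

*Proof.* (a) Uniqueness follows from Lemma 11 and (A2). The statement about $\mathcal S_{k-1}$ follows from (A1). Once existence is known, continuity follows because the graph is closed and the spaces are compact.

For existence we may assume that $k\ge2$ and $u\notin\mathcal A_{k-1}$. Consider the closed set
$$\mathcal T=\{t:\ P_{k-1}u(t)=P_{k-1}v(t)\text{ for some }v\in\mathcal A_{k-1}\}.$$
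By (A1) and (10), any such $v$ lies in $\mathcal U_{k-1}$.

The map $(t,v)\mapsto(t,P_{k-1}v(t))$ is a continuous injection of the $k$-manifold $\mathbb R\times\mathcal U_{k-1}$ into $\mathbb R^k$. By invariance of domain its image is open, so $\mathcal T$ is open.

The backward limit of $u$ is $0$ or $\pm\xi_k$, so $P_{k-1}u(t)$ decays exponentially at $-\infty$. By Lemma 10, $\mathcal T$ is nonempty. Hence $\mathcal T=\mathbb R$.

By (10), for each $T$ there is therefore $v_T\in\mathcal A_{k-1}$ with $n(u(t)-v_T(t))\ge k$ for all $t\le T$. Let $v$ be a limit point as $T\to\infty$. At every time when $u-v$ has only simple zeros we get $n(u-v)\ge k$. Thus $u\sim_{k-1}v$.

(b) Distinct points $u,u'$ of a fibre satisfy $n(u-u')\equiv k$, by Lemma 11 and (A2). So $[u-u']_t$ never vanishes. This gives injectivity and an order independent of $t$.

By invariance of domain, $u\mapsto(\Pi_ku,[u]_t)$ is an open map from $\mathcal U_k$ to $\mathcal U_{k-1}\times\mathbb R$. So the points of the fibre that lie in $\mathcal U_k$, including $v$, map to interior points of the image of the fibre.

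By (A3), the fibre has at most one point in each of $\Sigma_k^\pm$. Its image is thus a compact subset of $\mathbb R$ with nonempty interior and at most two boundary points. Hence it is an interval, with one endpoint $b^\pm(v)$ from each $\Sigma_k^\pm$.

The maps $b^\pm$ have closed graphs, so they are continuous. The sign of $[b^+(v)-v]_t$ is therefore constant on the connected set $\mathcal U_{k-1}$. It is positive because $b^+(0)=\xi_k$. ∎

## 7. The conjugacy

**Proof of Theorem 2(c).** We construct inductively homeomorphisms $h_k:\mathcal A_k\to\mathbb B^k$ that intertwine time translation with the model flow. They will send $0$ to $0$ and $\mathcal S_k$ onto the boundary. The case $k=0$ is trivial.

Suppose $h_{k-1}$ has been constructed. For $v\in\mathcal U_{k-1}$, let $y(v)\in\mathbb R^{k-1}$ be the address of $h_{k-1}(v)$. Put $T(v)=-\log|y(v)|$, so that $T(v)=+\infty$ exactly when $v=0$.

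*Step 1: position in a fibre.* Let $u\in\mathcal U_k$ and $v=\Pi_ku$. If $u\ne v$, let $\epsilon$ be the sign of $[u-v]_t$ and put
$$G_t(u)=\frac{[u-v]_t}{[b^\epsilon(v)-u]_t}>0 .$$
If $u=v$, put $G_t(u)=0$. The function $G$ is continuous in $(t,u)$. Along each half of a fibre, moving away from $v$, it increases strictly from $0$ to $\infty$.

We claim that $G_t(u)$ decays exponentially as $t\to-\infty$, locally uniformly in $u$. The numerator does so by Lemma 10 and smoothing.

The difference $b^\epsilon(v)-u$ has $n\equiv k$, so it is a Floquet solution. Proposition 6(c) gives
$$|[b^\epsilon(v)-u]_t|\ge e^{-\mathcal R(t)}\|b^\epsilon(v)(t)-u(t)\|_\infty .$$
Since $b^\epsilon(v)\notin\mathcal U_k$, Lemma 10 gives $|P_kb^\epsilon(v)(t)|\ge\varrho_k(t)$ for all $t$. As $u$ decays exponentially, the denominator has modulus at least $e^{-\mathcal R(t)}$ at very negative times, locally uniformly in $u$. This proves the claim.

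*Step 2: a clock.* Put
$$\Gamma(u,\tau)=\int_{-\infty}^{\tau}G_{\min(s,T(v))}(u)\,ds .$$
By Step 1 this is finite and continuous. For $u\ne v$ it is strictly increasing in $\tau$ and tends to $0$ as $\tau\to-\infty$.

It also tends to $\infty$ as $\tau\to+\infty$. If $v\ne0$, this holds because the integrand is eventually a positive constant. If $v=0$, then $n(u)\equiv k$, so the forward limit of $u$ is $\pm\xi_k$ by Lemmas 8 and 9. Since $[\xi_k]_t\ge e^{-\mathcal R}$ and $[u]_t$ has sign $\epsilon$, that limit is $\epsilon\xi_k$, and $G_t(u)\to\infty$.

Define $\tau(u)$ by $\Gamma(u,\tau(u))=1$, and put
$$y_k(u)=\epsilon\,e^{-\tau(u)},\qquad y_k(v)=0,\qquad y_k(b^\pm(v))=\pm\infty .$$

This function is continuous from $\mathcal A_k\setminus\mathcal S_{k-1}$ to $[-\infty,\infty]$. On $\mathcal U_k$ this follows from the continuity and monotonicity of $\Gamma$. At an endpoint it follows from Fatou's lemma, which gives $\Gamma(u,\tau)\to\infty$ for each fixed $\tau$ as $u$ approaches the endpoint.

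By the monotonicity of $G$, the function $y_k$ is strictly increasing along each fibre. It therefore maps each fibre bijectively onto $[-\infty,\infty]$.

*Step 3: the homeomorphism.* With $v=\Pi_ku$, set
$$h_k(u)=\Big(h_{k-1}(v),\ \sqrt{1-|h_{k-1}(v)|^2}\,\sin\arctan y_k(u)\Big),$$
taking the last coordinate to be $0$ on $\mathcal S_{k-1}$. The square root tends to zero at $\mathcal S_{k-1}$, so $h_k$ is continuous there as well. By Proposition 12 it is a bijection onto $\mathbb B^k$, hence a homeomorphism. It sends $\mathcal S_k$ onto the boundary.

The constructions of $\xi_j$, $\Pi_k$, $b^\pm$ and $G$ commute with time translation. Replacing $(p,u)$ by $(p(\cdot+t),u(\cdot+t))$ replaces $T(v)$ by $T(v)-t$, by induction. It therefore replaces $\tau$ by $\tau-t$ and $y_k$ by $e^ty_k$. This completes the induction. Put $h_p=h_N$.

The description of backward limits holds by construction. Suppose that the first nonzero entry in the address is $y_i$, with sign $\epsilon$. Then $u'=\Pi_{i+1}\cdots\Pi_Nu$ lies in the fibre $\Pi_i^{-1}(0)$, on side $\epsilon$. By Step 2, $u'\to\epsilon\xi_i$. Since $u\sim_iu'$, Lemma 9 shows that $u$ has the same forward limit. ∎

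It follows that the order strictly decreases along every $u\in\mathcal A$ other than an equilibrium. By Lemma 9, an element of $\mathcal A$ with constant nodal number and nonzero backward limit is one of the $\pm\xi_j$. In particular, (B) has no non-autonomous equilibria besides those found in [8].

**Proof of Theorem 2(d).** Let $u$ connect equilibria of indices $i_->i_+$. At each end, $pf'(u)$ is close to the potential of the limiting equilibrium. By Proposition 6 and (15), the backward-bounded solutions form $E_{i_-}$ and the forward-bounded solutions form $F_{i_+}$. These span $L^2$ because $E_{i_-}\supset E_{i_+}$. ∎

**Proof of Theorem 2(e).** On $\mathcal P_M$ all the functions $\mathcal R$ are constants, so the dichotomies are uniform. The set of pairs $(p,u)$ with $p\in\mathcal P_M$ and $u\in\mathcal A(p)$ is compact. We check that the construction is continuous on it.

The conditions defining $\mathcal A_k$ and $\sim_k$ are jointly closed, so $\Pi_k$ is jointly continuous. The radius $\varrho_k$ is constant. Hence $\mathcal U_k$ is jointly open in $\mathcal A_k$, and the decay in Lemma 10 and Step 1 is locally uniform in $(p,u)$.

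If $p_i\to p$, any limit of the corresponding solutions $\xi_j$ satisfies (11) with constant $\mathcal R$. By the uniqueness statement above, it is the solution $\xi_j$ for $p$. Thus $\xi_j$ is continuous in $p$. By (A3), the maps $b^\pm$ have jointly closed graphs and are jointly continuous.

Steps 1–3 now give joint continuity of $h$. A continuous bijection between compact metric spaces is a homeomorphism. ∎

## 8. Proof of Theorem 1

Let $\beta>0$, with $\log\beta$ locally bounded and $\log\beta(t)=o(|t|)$. Put
$$r_\beta(t)=\Big(2\int_{-\infty}^te^{-2\lambda(t-s)}\beta(s)\,ds\Big)^{-1/2},\qquad p=\beta r_\beta^2 .$$
Then $r_\beta'=(\lambda-p)r_\beta$. Dividing a solution of (B) by $r_\beta$ gives a solution of (1) with $f(u)=u-u^3$. Moreover
$$\int_s^t(p-\lambda)=\log r_\beta(s)-\log r_\beta(t),\qquad \log r_\beta(t)=o(|t|),$$
so $p$ has mean $\lambda$.

For this $f$, every solution of (1) starting at time $s$ satisfies
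$$|u(t)|\le\big(1-e^{-2\int_s^tp}\big)^{-1/2}.$$
By smoothing, the compact invariant sets $\{u(t):u\in\mathcal A(p)\}$ therefore pullback attract the whole phase space. Multiplied by $r_\beta(t)$, they form the pullback attractor of (B).

For $\beta\equiv1$, Theorem 2(c) conjugates $S(t)|_{A_0}$ to $\Phi_t$. It therefore suffices to conjugate the other attractors to $\Phi_t$.

**Part (ii).** If $\beta$ lies between positive constants, so does $r_\beta$, and $p\in\mathcal P_M$ for some $M$. Apply Theorem 2. Evaluation at time $0$ is injective on $\mathcal A(p)$ by backward uniqueness. Equicontinuity of the conjugacies and their inverses follows from compactness in Theorem 2(e).

**Part (i).** Dividing $u$ by $e^{\sigma\omega(t)}$ turns (S) into (B) with $\beta=e^{2\sigma\omega(t)}$. Put
$$r(\omega)=\Big(2\int_{-\infty}^0e^{2\lambda s+2\sigma\omega(s)}ds\Big)^{-1/2}.$$
The combined change of variables is division by $r(\theta_t\omega)=e^{o(|t|)}$. It gives (1) with the stationary coefficient $p_\omega(t)=r(\theta_t\omega)^2$.

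Take $p_\omega^*(t)=\max_{|s-t|\le1}p_\omega(s)$. Then
$$p_\omega^*(0)\le C\exp\Big(4|\sigma|\max_{|s|\le2}|\omega(s)|\Big),$$
which has moments of all orders. By the ergodic theorem, (P) holds on a shift-invariant set of full measure. On this set define the homeomorphisms
$$\hat H(\omega):\mathbb B^N\to A_\sigma(\omega),\qquad \hat H(\omega)x=r(\omega)\,\big(h_{p_\omega}^{-1}x\big)(0).$$
Since $p_{\theta_t\omega}=p_\omega(\cdot+t)$, Theorem 2(c) gives $\varphi(t,\omega)\hat H(\omega)=\hat H(\theta_t\omega)\Phi_t$.

We check measurability. The pairs $(\omega,u)$ with $u\in\mathcal A(p_\omega)$ form a Borel set. Each $\xi_j$ is a pointwise limit of Borel functions of $\omega$. So the sets $\mathcal U_k$ and $\Sigma_k^\pm$, and the graphs of $\Pi_k$ and $b^\pm$, are Borel. A map between standard Borel spaces with Borel graph is Borel. Hence $\Pi_k$, $b^\pm$, $y_k$, $h$ and $h^{-1}$ are jointly Borel, and so is $\hat H$.

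Tempered dichotomies and exponential convergence are preserved by the factor $r(\theta_t\omega)$. The $2N+1$ fixed points of $\Phi$ give stationary solutions.

Conversely, a stationary solution lies in the attractor. It gives a random point of $\mathbb B^N$ with $x(\theta_t\omega)=\Phi_tx(\omega)$. Its law is $\Phi$-invariant, and every orbit of $\Phi$ converges to a fixed point. So $x(\omega)$ is almost surely a fixed point, and by ergodicity it is almost surely constant. ∎

## References

1. S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).
2. J. Banaśkiewicz, Rigorous $C^1$ integration of dissipative PDEs, arXiv:2604.01046.
3. M. C. Bortolan, A. N. Carvalho, J. A. Langa, G. Raugel, Nonautonomous perturbations of Morse–Smale semigroups: stability of the phase diagram, *J. Dynam. Differential Equations* 34 (2022).
4. R. Broche, A. N. Carvalho, J. Valero, A non-autonomous scalar one-dimensional dissipative parabolic problem: the description of the dynamics, *Nonlinearity* 32 (2019).
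5. T. Caraballo, A. N. Carvalho, J. A. Langa, A. N. Oliveira-Sousa, Permanence of nonuniform nonautonomous hyperbolicity for infinite-dimensional differential equations, arXiv:2011.01722.
6. T. Caraballo, A. N. Carvalho, J. A. Langa, A. N. Oliveira-Sousa, Continuity and topological structural stability for nonautonomous random attractors, arXiv:2111.13006.
7. T. Caraballo, J. A. Langa, J. C. Robinson, Stability and random attractors for a reaction-diffusion equation with multiplicative noise, *Discrete Contin. Dyn. Syst.* 6 (2000); A stochastic pitchfork bifurcation in a reaction-diffusion equation, *Proc. R. Soc. A* 457 (2001).
8. A. N. Carvalho, J. A. Langa, J. C. Robinson, Structure and bifurcation of pullback attractors in a non-autonomous Chafee–Infante equation, *Proc. Amer. Math. Soc.* 140 (2012).
9. A. N. Carvalho, Y. Li, T. Luna, E. Moreira, A non-autonomous bifurcation problem for a non-local scalar one-dimensional parabolic equation, arXiv:1912.02995.
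10. N. Chafee, E. F. Infante, A bifurcation problem for a nonlinear partial differential equation of parabolic type, *Applicable Anal.* 4 (1974).
11. P. Brunovský, The attractor of the scalar reaction diffusion equation is a smooth graph, *J. Dynam. Differential Equations* 2 (1990).
12. X.-Y. Chen, H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, *J. Differential Equations* 78 (1989).
13. S.-N. Chow, K. Lu, J. Mallet-Paret, Floquet bundles for scalar parabolic equations, *Arch. Rational Mech. Anal.* 129 (1995).
14. D. Dragičević, Robustness of nonuniform exponential dichotomies under a wider class of perturbations, arXiv:2512.12845.
15. D. Henry, Some infinite-dimensional Morse–Smale systems defined by parabolic partial differential equations, *J. Differential Equations* 59 (1985).
16. S. Karlin, J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959).
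17. Z. Liu, The random case of Conley's theorem III, *Nonlinearity* 20 (2007).
18. J. Mallet-Paret, R. Nussbaum, Tensor products, positive linear operators, and delay-differential equations, *J. Dynam. Differential Equations* 25 (2013).
19. H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, *J. Fac. Sci. Univ. Tokyo* 29 (1982).
20. B. Wang, Existence, stability and bifurcation of random complete and periodic solutions of stochastic parabolic equations, arXiv:1304.4884.
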